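\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fn}[1]{\|#1\|_{\mathrm{F}}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{On matricial stability and Hilbert--Schmidt stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

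\begin{abstract}
We construct finitely presented groups which are matricially stable but not Hilbert--Schmidt stable. This answers a question of Eilers, Shulman and S{\o}rensen. The groups are sofic, and every finitely presented sofic group embeds in one of them. We also show that the full $C^*$-algebra of an infinite residually finite Kazhdan group is not an inductive limit of matricially tracially stable $C^*$-algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A group is called stable if its approximate finite-dimensional unitary representations are close to genuine ones. Measuring errors in the operator norm gives matricial stability, and measuring them in the normalized Hilbert--Schmidt norm gives Hilbert--Schmidt stability. The second property does not imply the first, as the group $\Z^2$ shows. In \cite[Section 5]{ESS}, Eilers, Shulman and S{\o}rensen proved that the first implies the second for amenable groups, and left the general case open.

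In this paper, we show that the implication fails for finitely presented groups. More precisely, every finitely presented group $Q$ is a quotient of a finitely presented sofic group $G$ which has the same approximate representations as $Q$ in the operator norm, and which is not Hilbert--Schmidt stable. Any matricially stable $Q$ then gives a counterexample.

Our construction relies on an idea from the recent discovery of groups which are not MF: a group with property (T) which is conjugate to a proper subgroup of itself forces unexpected relations on approximate representations. We refer to \cite[Appendix A]{FSS} for an account of these developments, and for references to the work of Eckhardt and others. What we add is a way of using one such relation to impose any prescribed finite set of relations, while keeping the group both sofic and finitely presented.

Section \ref{SecStab} contains the definitions. In Sections \ref{SecK} and \ref{SecProj}, we study a finitely presented sofic group with a central involution which approximate representations in the operator norm cannot detect. In Section \ref{SecMain}, we prove the main result, Theorem \ref{Main}, and answer the question in Corollary \ref{Answer}. In Section \ref{SecRate}, we show that the groups of this corollary are matricially stable with a linear rate. In Section \ref{SecLim}, we give a negative answer to the Hilbert--Schmidt analogue of Blackadar's question on inductive limits of semiprojective $C^*$-algebras. The facts on sofic groups which we use are listed in Appendix \ref{SecSofic}.

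\medskip

All abstract groups are countable. We write $M_k$ for the algebra of complex $k\times k$ matrices and $U(k)$ for its unitary group. For a possibly rectangular matrix $x$, we write $\|x\|$ for the operator norm and set $\Fn{x}=\Tr(x^*x)^{1/2}$. For $x\in M_k$, we set $\|x\|_2=k^{-1/2}\Fn{x}$.

\section{Stability of groups}\label{SecStab}

\begin{definition}
An {\em asymptotic representation} of a group $G$ is a sequence of maps $\varphi_n\colon G\to U(k_n)$ such that
$$\lim_{n\to\infty}\|\varphi_n(gh)-\varphi_n(g)\varphi_n(h)\|=0\qquad\text{for all } g,h\in G.$$
The group $G$ is {\em matricially stable} if for every asymptotic representation $(\varphi_n)$ there are homomorphisms $\rho_n\colon G\to U(k_n)$ with $\|\varphi_n(g)-\rho_n(g)\|\to0$ for all $g\in G$.

Replacing $\|\cdot\|$ by $\|\cdot\|_2$ in both places, we obtain the notions of a {\em $\|\cdot\|_2$-asymptotic representation} and of a {\em Hilbert--Schmidt stable} group.
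\end{definition}

\begin{definition}
A group $G$ is {\em sofic} if it has a $\|\cdot\|_2$-asymptotic representation $(\varphi_n)$ by permutation matrices such that $\liminf_n\|\varphi_n(g)-1\|_2>0$ for all $g\neq1$.
\end{definition}

\begin{definition}
We denote by $\Rad(G)$ the set of $g\in G$ such that $\|\varphi_n(g)-1\|\to0$ for every asymptotic representation $(\varphi_n)$ of $G$.
\end{definition}

The set $\Rad(G)$ is a normal subgroup, and it is trivial exactly when $G$ is an MF group. Asymptotic representations restrict to subgroups, so $\Rad(K)\subset\Rad(G)$ for every subgroup $K$ of $G$. By considering constant sequences, we see that all finite-dimensional unitary representations of $G$ are trivial on $\Rad(G)$.

\begin{lemma}\label{Quot}
Let $q\colon G\to Q$ be a surjective homomorphism with $\ker q\subset\Rad(G)$. For every asymptotic representation $(\varphi_n)$ of $G$, there is an asymptotic representation $(\psi_n)$ of $Q$ such that
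$$\lim_{n\to\infty}\|\varphi_n(g)-\psi_n(q(g))\|=0\qquad\text{for all } g\in G.$$
Moreover, $G$ is matricially stable if and only if $Q$ is.
\end{lemma}

\begin{proof}
If $q(g)=q(g')$, then $g^{-1}g'\in\Rad(G)$, and hence $\|\varphi_n(g)-\varphi_n(g')\|\to0$. Choose a map $s\colon Q\to G$ with $q\circ s=\mathrm{id}$, and set $\psi_n=\varphi_n\circ s$. Applying the observation to the pairs $s(xy)$, $s(x)s(y)$ and $g$, $s(q(g))$, we get the first statement. It follows that $G$ is matricially stable if $Q$ is.

Conversely, suppose that $G$ is matricially stable, and let $(\psi_n)$ be an asymptotic representation of $Q$. Then $(\psi_n\circ q)$ is approximated by representations of $G$. These are trivial on $\Rad(G)$, so they come from representations of $Q$, which approximate $(\psi_n)$.
\end{proof}

\begin{lemma}\label{NotHS}
A sofic group $G$ with $\Rad(G)\neq\{1\}$ is not Hilbert--Schmidt stable.
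\end{lemma}

\begin{proof}
Take $(\varphi_n)$ as in the definition of soficity, and $z\in\Rad(G)\setminus\{1\}$. Any homomorphisms $\rho_n\colon G\to U(k_n)$ satisfy $\rho_n(z)=1$. Hence $\liminf_n\|\varphi_n(z)-\rho_n(z)\|_2>0$.
\end{proof}

\begin{remark}\label{Flex}
The same proof shows that $(\varphi_n)$ cannot be approximated in $\|\cdot\|_2$ by compressions of finite-dimensional representations of larger dimensions, or even by compressions of an asymptotic representation. Thus $G$ is not flexibly Hilbert--Schmidt stable. Since the $\varphi_n(g)$ are permutation matrices, $G$ is not stable in permutations either.
\end{remark}

\section{A sofic group with a central involution}\label{SecK}

In this section, we define a group $K$ and check that it is finitely presented and sofic. For amalgamated free products we refer to \cite{Se}.

Let
$$\Lambda=\Z[1/2]^3\rtimes\big(\SL_3(\Z)\times\langle t\rangle\big),$$
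where $t$ has infinite order and acts by multiplication by $2$. For $n\geq0$, we consider the subgroup $\Gamma_n=2^{-n}\Z^3\rtimes\SL_3(\Z)$, and we set $\Gamma_\infty=\bigcup_n\Gamma_n$. Then
$$t^{-1}\Gamma_nt=\Gamma_{n+1},\qquad[\Gamma_{n+1}:\Gamma_n]=8,\qquad\Lambda/\Gamma_\infty\cong\Z.$$
The group $\Gamma_0$ is finitely presented and residually finite, and it has property (T) \cite[Example 1.7.4]{BHV}. The group $\Lambda$ is the ascending HNN extension of $\Gamma_0$ by the endomorphism $(v,a)\mapsto(2v,a)$. Hence it is finitely presented.

We set $Y=\Lambda/\Gamma_0$, and call the fibers of the map $Y\to\Lambda/\Gamma_1$ {\em blocks}. Each block has eight points, and $\Lambda$ permutes the blocks transitively.

\begin{definition}
Let $N$ be the group generated by $z$ and $c_y$ for $y\in Y$, subject to the following relations for each block $b$:
$$c_y^2=1,\qquad c_yc_{y'}=c_{y'}c_y\quad(y,y'\in b),\qquad\prod_{y\in b}c_y=z.$$
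The group $\Lambda$ acts on $N$ by $g\cdot c_y=c_{gy}$ and $g\cdot z=z$. We define $K=N\rtimes\Lambda$.
\end{definition}

The group $N$ is the free product of copies of $(\Z/2\Z)^8$, one for each block, amalgamated over the common subgroup $\langle z\rangle\cong\Z/2\Z$. Hence $z$ has order two, and it is central in $K$.

We write $c$ for the generator $c_y$ corresponding to $y=\Gamma_0$. We fix representatives $\gamma_1,\dots,\gamma_8$ of $\Gamma_1/\Gamma_0$ and set $c_i=\gamma_ic\gamma_i^{-1}$. Then $c$ commutes with $\Gamma_0$, and $z=c_1c_2\cdots c_8$.

\begin{proposition}\label{Kfp}
The group $K$ is finitely presented.
\end{proposition}

\begin{proof}
Let $K'$ be obtained from a finite presentation of $\Lambda$ by adding a generator $c$ and the following finitely many relations, where $c_i$ stands for $\gamma_ic\gamma_i^{-1}$:
\begin{enumerate}
\item $c^2=1$, and $c$ commutes with a finite generating set of $\Gamma_0$,
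\item $c_1,\dots,c_8$ commute with each other,
\item $c_1\cdots c_8$ commutes with the generators of $\Lambda$.
\end{enumerate}
These relations hold in $K$, so we have a homomorphism $K'\to K$.

By (i), the element $c_y=gcg^{-1}$ of $K'$ depends only on $y=g\Gamma_0$, and $c_y^2=1$. Set $z=c_1\cdots c_8\in K'$. Conjugating by elements of $\Lambda$ and using (ii) and (iii), we see that for every block $b$ the elements $c_y$ with $y\in b$ commute and have product $z$. This gives a $\Lambda$-equivariant homomorphism $N\to K'$, and hence a homomorphism $K\to K'$. The two homomorphisms are mutually inverse on the generators.
\end{proof}

\begin{proposition}\label{Ksofic}
The group $K$ is sofic.
\end{proposition}

\begin{proof}
The subgroup $N\rtimes\Gamma_\infty$ of $K$ is normal with quotient $\Z$. By Proposition \ref{Perm}, it suffices to show that each finite subset of $N\rtimes\Gamma_\infty$ lies in a residually finite subgroup.

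The group $\Lambda$ is generated by $\Gamma_0$ and $t$, and $\Gamma_0$ has finite index in $t^{-1}\Gamma_0t$. Hence all conjugates of $\Gamma_0$ in $\Lambda$ are commensurable with each other. It follows that the orbits of each $\Gamma_n$ on $Y$ are finite. Therefore a given finite subset of $N\rtimes\Gamma_\infty$ lies in $N_F\rtimes\Gamma_n$ for some $n$ and some finite $\Gamma_n$-invariant union $F$ of blocks, where $N_F$ is the subgroup generated by $\{c_y\mid y\in F\}$.

The group $N_F$ is an amalgamated free product of finitely many finite groups. So it is virtually free, and hence residually finite. The subgroup $\Gamma'$ of $\Gamma_n$ which fixes every point of $F$ has finite index and commutes with $N_F$. Thus $N_F\rtimes\Gamma_n$ contains the residually finite group $N_F\times\Gamma'$ with finite index, and is itself residually finite.
\end{proof}

\section{The Kazhdan projection}\label{SecProj}

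In this section, we show that $z\in\Rad(K)$. The argument is a version of the one behind the non-MF groups mentioned in the introduction, and we claim no novelty for it. We include a full proof.

Let $\Gamma$ be a group with property (T), and $S$ be a finite symmetric generating set. We use the following standard consequences of property (T) (see \cite[Chapter 1]{BHV}). There are constants $\kappa,\lambda\in(0,1)$ such that for every unitary representation $\sigma$ of $\Gamma$, the projection $p$ onto the invariant vectors satisfies
\begin{equation}\label{Gap1}
\|\xi-p\xi\|\leq\kappa^{-1}\max_{s\in S}\|\sigma(s)\xi-\xi\|
\end{equation}
for all vectors $\xi$, and
\begin{equation}\label{Gap2}
\|T^m-p\|\leq\lambda^m\quad\text{for }m\geq1,\qquad\text{where }T=\frac12+\frac1{2|S|}\sum_{s\in S}\sigma(s).
\end{equation}
In particular, $p$ belongs to the $C^*$-algebra generated by $\sigma(\Gamma)$.

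For a free ultrafilter $\omega$ on the positive integers, $\prod_\omega$ denotes the norm ultraproduct of $C^*$-algebras or of Hilbert spaces. For Hilbert spaces $\cH_n$, the $C^*$-algebra $\prod_\omega B(\cH_n)$ acts faithfully on $\prod_\omega\cH_n$.

\begin{lemma}\label{Fixed}
Let $\cH_n$ be finite-dimensional Hilbert spaces, and $\sigma$ be a homomorphism from $\Lambda$ to the unitary group of $\cB=\prod_\omega B(\cH_n)$. Then every $\Gamma_0$-invariant vector of $\prod_\omega\cH_n$ is $\Gamma_1$-invariant.
\end{lemma}

\begin{proof}
By \eqref{Gap2}, the projection $p$ onto the $\Gamma_0$-invariant vectors lies in $\cB$. Since $\Gamma_1=t^{-1}\Gamma_0t$, the projection onto the $\Gamma_1$-invariant vectors is $p'=\sigma(t)^*p\sigma(t)$. Since $\Gamma_0\subset\Gamma_1$, we have $p'\leq p$. Hence $v=\sigma(t)^*p+(1-p)\in\cB$ satisfies
$$v^*v=1,\qquad vv^*=p'+1-p.$$
Every square matrix $x$ satisfies $\|x^*x-1\|=\|xx^*-1\|$. So every isometry in $\cB$ is a unitary, and we get $p'=p$.
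\end{proof}

\begin{proposition}\label{zRad}
We have $z\in\Rad(K)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are a free ultrafilter $\omega$ and a homomorphism $\pi$ from $K$ to the unitary group of some $\cM=\prod_\omega M_{k_n}$ with $\pi(z)\neq1$. Since $z$ is a central involution, $e=(1-\pi(z))/2$ is a non-zero projection commuting with $\pi(K)$. It lifts to a sequence of non-zero projections $e_n\in M_{k_n}$, and $e\cM e\cong\prod_\omega e_nM_{k_n}e_n$. By passing to this corner, we may assume that $\pi(z)=-1$.

For each $g\in K$, we lift $\pi(g)$ to a sequence of unitaries $u_n(g)\in U(k_n)$. Let $\cH_n$ be the Hilbert space $(M_{k_n},\|\cdot\|_2)$. For $u,v\in U(k_n)$, we have $\|\Ad u-\Ad v\|\leq2\|u-v\|$ in $B(\cH_n)$. Hence $\sigma(g)=(\Ad u_n(g))_n$ defines a homomorphism from $K$ to the unitary group of $\prod_\omega B(\cH_n)$. The vectors $\xi_g=(u_n(g))_n\in\prod_\omega\cH_n$ satisfy $\sigma(h)\xi_g=\xi_{hgh^{-1}}$ for $g,h\in K$.

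The vector $\xi_c$ is $\Gamma_0$-invariant because $c$ commutes with $\Gamma_0$. By Lemma \ref{Fixed}, it is $\Gamma_1$-invariant. This means that $\lim_\omega\|u_n(c_i)-u_n(c)\|_2=0$ for $i=1,\dots,8$. Since $\|\cdot\|_2$ is unitarily invariant, we obtain
$$\lim_\omega\|u_n(c_1)\cdots u_n(c_8)-u_n(c)^8\|_2=0.$$
On the other hand, the first product represents $\pi(z)=-1$, and the second represents $\pi(c^8)=1$. So the limit equals $2$, which is a contradiction.
\end{proof}

\section{The main theorem}\label{SecMain}

Since $z$ is central, any element of a direct product $H\times K$ generates an abelian group together with $z$. Soficity survives amalgamation over such a subgroup, and the next lemma lets us put that element into the normal closure of $z$. The use of amalgams to enlarge a normal closure is familiar from constructions of groups without finite quotients; see for example \cite{Br}.

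\begin{lemma}\label{Enlarge}
Let $A$ be an abelian group generated by an element $g$ and an element $z$ of order two. Then $A$ embeds in a finitely presented amenable group $L$ in which the normal closure of $z$ is all of $L$.
\end{lemma}

\begin{proof}
If $A$ is finite, we embed it in a simple alternating group. Otherwise we have $A=\langle g\rangle\times\langle z\rangle\cong\Z\times\Z/2\Z$. In this case, we set
$$L=V\rtimes S_3,\qquad V=\{(v_1,v_2,v_3)\in\Z^3\mid v_1+v_2+v_3=0\},$$
where the symmetric group $S_3$ permutes the coordinates. This group is finitely generated and virtually abelian. We embed $A$ by sending $g$ to $(1,1,-2)$ and $z$ to the transposition $(1\,2)$. The normal closure of $z$ contains $S_3$. It also contains the commutator of $(1,0,-1)$ and $z$, which is $(1,0,-1)-(0,1,-1)=(1,-1,0)$. The $S_3$-orbit of this vector generates $V$.
\end{proof}

\begin{theorem}\label{Main}
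Let $H$ be a finitely generated sofic group, and $Q$ be the quotient of $H$ by the normal closure of a finite subset $R$. Then there are a finitely generated sofic group $G$ containing $H$ and a surjection $q\colon G\to Q$ extending the quotient map, such that
\begin{enumerate}
\item $\{1\}\neq\ker q\subset\Rad(G)$,
\item $G$ is matricially stable if and only if $Q$ is,
\item $G$ is not Hilbert--Schmidt stable.
\end{enumerate}
If $H$ is finitely presented, then so is $G$.
\end{theorem}

\begin{proof}
We set $G_0=H\times K$. Let $g_1,\dots,g_m\in G_0$ be the elements of $R$ together with a finite generating set of $K$. Since $z$ is central in $G_0$, each subgroup $A_i=\langle g_i,z\rangle$ is abelian. We take $L_i\supset A_i$ as in Lemma \ref{Enlarge}, and define
$$G_i=G_{i-1}*_{A_i}L_i\quad(i=1,\dots,m),\qquad G=G_m.$$
The group $G$ contains $G_0$ and is finitely generated. If $H$ is finitely presented, then so is $G_0$ by Proposition \ref{Kfp}. In this case $G$ is finitely presented as well, because each $L_i$ is finitely presented and each $A_i$ is finitely generated.

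The group $G_0$ is sofic by Propositions \ref{Ksofic} and \ref{Perm}. The groups $A_i$ and $L_i$ are amenable, so Proposition \ref{Amal} shows inductively that every $G_i$ is sofic.

Let $J$ be the normal closure of $z$ in $G$. It contains every $L_i$, and so it equals the normal closure of $L_1\cup\dots\cup L_m$. Hence $G/J$ is the quotient of $H\times K$ by the normal closure of $A_1\cup\dots\cup A_m$, that is, by the normal closure of $R\cup K$. This quotient is $Q$. Thus we get a surjection $q\colon G\to Q$ with kernel $J$ which extends $H\to Q$.

By Proposition \ref{zRad}, we have $1\neq z\in\Rad(K)\subset\Rad(G)$. Since $\Rad(G)$ is normal, (i) follows. Now Lemma \ref{Quot} gives (ii), and Lemma \ref{NotHS} gives (iii).
\end{proof}

Taking for $R$ a generating set of $H$, we obtain the answer to the question of Eilers, Shulman and S{\o}rensen.

\begin{corollary}\label{Answer}
Every finitely presented sofic group embeds in a finitely presented sofic group $G$ with $\Rad(G)=G\neq\{1\}$. Such a group $G$ is matricially stable but not Hilbert--Schmidt stable.
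\end{corollary}

Taking for $H$ a free group, we obtain the following, in which $Q$ need not be sofic.

\begin{corollary}\label{Cover}
Every finitely presented group $Q$ is the quotient of a finitely presented sofic group $G$ by a non-trivial normal subgroup contained in $\Rad(G)$. The group $G$ is never Hilbert--Schmidt stable, and it is matricially stable exactly when $Q$ is.
\end{corollary}

For example, we may take for $Q$ a non-abelian free group. So there are counterexamples with irreducible representations of every finite dimension. By Remark \ref{Flex}, none of our groups is flexibly Hilbert--Schmidt stable.

\begin{remark}
Infinitely generated counterexamples are easier to obtain. Elek and Szab\'o \cite{ES1} embed every countable sofic group in a countable simple sofic group $G$. If one starts from a sofic group which is not MF, then $\Rad(G)=G$. That argument gives no control on generators or relations.
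\end{remark}

\begin{remark}
By \cite[Proposition 5.2]{ESS}, no counterexample is amenable. Our groups are not residually finite, and we do not know whether a residually finite counterexample exists.
\end{remark}

\section{The rate of stability}\label{SecRate}

In this section, we show that the groups of Corollary \ref{Answer} satisfy a linear estimate which does not depend on the dimension.

\begin{proposition}\label{Rate}
Let $G=\langle S\mid R\rangle$ be a finite presentation of a non-trivial group with $\Rad(G)=G$. Then there is a constant $C$ such that
$$\max_{s\in S}\|u_s-1\|\leq C\max_{r\in R}\|r(u)-1\|$$
for all $k$ and all $u=(u_s)_{s\in S}\in U(k)^S$.
\end{proposition}

\begin{proof}
We write $\alpha(u)$ and $\beta(u)$ for the maxima on the left and on the right. Let $n_{r,s}$ be the exponent sum of $s$ in $r$. The matrix $(n_{r,s})$ has trivial kernel in $\R^S$, since otherwise $G$ would have a non-trivial one-dimensional unitary representation. Hence this matrix has a left inverse.

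Set $x_s=u_s-1$. Then $u_s^{-1}=1-x_s+x_s^2u_s^{-1}$. Expanding each word $r$ and using $\alpha(u)\leq2$, we get
$$\Big\|r(u)-1-\sum_{s\in S}n_{r,s}x_s\Big\|\leq C_1\alpha(u)^2.$$
Applying the left inverse, we obtain $\alpha(u)\leq C_2(\beta(u)+\alpha(u)^2)$. Here $C_1,C_2>0$ depend only on the presentation.

Consider a sequence of tuples $u^{(n)}$, of any sizes, with $\beta(u^{(n)})\to0$. By evaluating on them a fixed word for each element of $G$, we get an asymptotic representation $(\varphi_n)$ with $\|\varphi_n(s)-u^{(n)}_s\|\to0$ for $s\in S$. Since $\Rad(G)=G$, we have $\alpha(u^{(n)})\to0$. Hence there is $\delta>0$, independent of $k$, such that $\beta(u)\leq\delta$ implies $\alpha(u)\leq1/(2C_2)$. In this case we get $\alpha(u)\leq2C_2\beta(u)$. If $\beta(u)>\delta$, then $\alpha(u)\leq2\leq2\beta(u)/\delta$.
\end{proof}

\section{Inductive limits}\label{SecLim}

Blackadar \cite[4.4]{Bl1} asked whether every separable $C^*$-algebra is an inductive limit of semiprojective ones. We do not settle this question. In this section, we show that its analogue for the Hilbert--Schmidt norm has a negative answer. The $C^*$-algebras in our inductive sequences are separable and unital, and all $*$-homomorphisms are unital.

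\begin{definition}[{\cite{HS}}]
A $C^*$-algebra $B$ is {\em matricially tracially stable} if every $*$-homomorphism from $B$ to a tracial ultraproduct of matrix algebras $M_{k_n}$ along a free ultrafilter $\omega$ is induced by $*$-homomorphisms $B\to M_{k_n}$, defined for $\omega$-almost all $n$.
\end{definition}

\begin{proposition}
For a group $G$ as in Corollary \ref{Answer}, the $C^*$-algebra $C^*(G)$ is not an inductive limit of matricially tracially stable $C^*$-algebras.
\end{proposition}

\begin{proof}
We take $S$, $R$ and $C$ as in Proposition \ref{Rate}. By soficity, there is a $*$-homomorphism $\theta$ from $C^*(G)$ to a tracial ultraproduct of matrix algebras with $\theta(s_0)\neq1$ for some $s_0\in S$.

Suppose that $C^*(G)$ is such an inductive limit, and let $\varepsilon>0$. Sufficiently far in the sequence, we find an algebra $B$, with canonical map $\iota\colon B\to C^*(G)$, and unitaries $w_s\in B$ such that $\|\iota(w_s)-s\|\leq\varepsilon$ for $s\in S$ and $\|r(w)-1\|\leq\varepsilon$ for $r\in R$. Every finite-dimensional representation $\rho$ of $B$ then satisfies $\|\rho(w_{s_0})-1\|\leq C\varepsilon$. By lifting $\theta\circ\iota$, we get $\|\theta(s_0)-1\|_2\leq(C+1)\varepsilon$. This is impossible for small $\varepsilon$.
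\end{proof}

For this question we can also give residually finite examples. Becker and Lubotzky \cite{BL} showed that infinite residually finite groups with property (T) are not Hilbert--Schmidt stable, by removing one dimension from a large irreducible representation. We repeat their step many times, and use the spectral gap to restore the accuracy after each step.

\begin{theorem}\label{Limit}
Let $\Gamma$ be an infinite residually finite group with property (T). Then $C^*(\Gamma)$ is not an inductive limit of matricially tracially stable $C^*$-algebras.
\end{theorem}

\begin{proof}
We take $S$, $\kappa$ and $\lambda$ as in Section \ref{SecProj}. Let $\pi,\pi'$ be inequivalent irreducible representations of $\Gamma$ of the same finite dimension. The representation $x\mapsto\pi(g)x\pi'(g)^*$ has no non-zero invariant vectors, so \eqref{Gap1} gives $\max_{s\in S}\|\pi(s)-\pi'(s)\|_2\geq\kappa$. By compactness, $\Gamma$ has only finitely many irreducible representations in each finite dimension, up to equivalence. Since $\Gamma$ is infinite and residually finite, it therefore has irreducible representations of arbitrarily large finite dimension.

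We choose $m\geq1$ so large that the numbers
$$\varepsilon=3\lambda^m,\qquad\eta=3\varepsilon/\kappa$$
satisfy $14m\eta\leq1$. Note that $3\varepsilon\leq\eta\leq1/3$.

Suppose that $A=C^*(\Gamma)$ is an inductive limit of matricially tracially stable $C^*$-algebras. For the representation $\sigma(g)=g\otimes(g^{-1})^{\op}$ in $A\otimes_{\max}A^{\op}$, the inequality \eqref{Gap2} gives $\|(1-\sigma(s))T^m\|\leq2\lambda^m<\varepsilon$ for $s\in S$. Maximal tensor products commute with inductive limits \cite[II.9.6.5]{Bl2}. Hence we can find an algebra $B$ in the sequence, with canonical map $\iota\colon B\to A$, and unitaries $w_s\in B$ such that
\begin{equation}\label{Robust}
\|\iota(w_s)-s\|\leq\varepsilon,\qquad\|(1-W_s)T_1^m\|\leq\varepsilon\qquad(s\in S),
\end{equation}
where
$$W_s=w_s\otimes(s^{-1})^{\op},\qquad T_1=\frac12+\frac1{2|S|}\sum_{s\in S}W_s\qquad\text{in }B\otimes_{\max}A^{\op}.$$

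There is an integer $k_0\geq\varepsilon^{-2}$ such that for every $k\geq k_0$ and every representation $\rho\colon B\to M_k$, some representation $\rho'\colon B\to M_{k-1}$ satisfies
\begin{equation}\label{Remove}
\|(\rho'(w_s)\oplus0)-\rho(w_s)\|_2\leq\varepsilon\qquad(s\in S).
\end{equation}
Indeed, otherwise we would have counterexamples $\rho_n\colon B\to M_{k_n}$ with $k_n\to\infty$. Their compressions to $M_{k_n-1}$ define a $*$-homomorphism into a tracial ultraproduct, and lifting it gives a contradiction.

We fix an irreducible representation $\pi\colon A\to M_d$ with $d\geq2k_0$. Given a representation $\rho\colon B\to M_k$, we let $B\otimes_{\max}A^{\op}$ act on the Hilbert space of $k\times d$ matrices by $(b\otimes a^{\op})\xi=\rho(b)\xi\pi(a)$. We call an integer $k\leq d$ {\em admissible} if there are such a representation $\rho$ and a $k\times d$ matrix $\xi$ with
$$\Fn{\xi}=1,\qquad\Fn{W_s\xi-\xi}\leq2\varepsilon\qquad(s\in S).$$
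The integer $d$ is admissible, by taking $\rho=\pi\circ\iota$ and $\xi=d^{-1/2}1$.

We first show that every admissible $k$ satisfies $k\geq7d/8$. Take $\rho$ and $\xi$ as above. We have $|W_s\xi|=\pi(s)|\xi|\pi(s)^*$. The inequality $\Fn{\,|x|-|y|\,}\leq\sqrt2\,\Fn{x-y}$ of \cite{AY} gives
$$\Fn{\pi(s)|\xi|\pi(s)^*-|\xi|\,}\leq3\varepsilon.$$
Since $\pi$ is irreducible, \eqref{Gap1} shows that $|\xi|=a1+h$ with $a\geq0$, $\Tr h=0$ and $\Fn{h}\leq\eta$. In particular $1-\eta^2\leq a^2d\leq1$. On the kernel of $\xi$, whose dimension is at least $d-k$, we have $h=-a$. Thus $(d-k)a^2\leq\eta^2$, and so
$$\frac{d-k}{d}\leq\frac{\eta^2}{1-\eta^2}\leq\frac18.$$
From the polar decomposition $\xi=v(a1+h)$ and $a\leq k^{-1/2}$, we also get
\begin{equation}\label{Flat}
\Fn{x\xi}\leq\|x\|_2+\eta\|x\|\qquad(x\in M_k).
\end{equation}

We next show that if $k\geq k_0$ is admissible, then so is $k-1$. Take $\rho'$ as in \eqref{Remove}, and write $W_s'$ and $T_1'$ for the actions of $W_s$ and $T_1$ defined by $\rho'$. Let $e\in M_k$ be the projection onto $\C^{k-1}$, and set $\zeta=e\xi$. By \eqref{Flat}, we have $\Fn{\xi-\zeta}\leq k^{-1/2}+\eta\leq\varepsilon+\eta$. Since $W_s'\zeta=(\rho'(w_s)\oplus0)\xi\pi(s)^*$, the inequalities \eqref{Remove} and \eqref{Flat} give
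\begin{align*}
\Fn{W_s'\zeta-\zeta}&\leq\Fn{W_s'\zeta-W_s\xi}+\Fn{W_s\xi-\xi}+\Fn{\xi-\zeta}\\
&\leq(\varepsilon+2\eta)+2\varepsilon+(\varepsilon+\eta)\leq5\eta.
\end{align*}
As $T_1'$ is a contraction, the matrix $\zeta'=(T_1')^m\zeta$ satisfies
$$\Fn{\zeta'}\geq\Fn{\zeta}-5m\eta\geq1-7m\eta\geq1/2.$$
By \eqref{Robust}, we have $\Fn{W_s'\zeta'-\zeta'}\leq\varepsilon$. Hence $\rho'$ and $\zeta'/\Fn{\zeta'}$ show that $k-1$ is admissible.

By descending induction from $d$, the integer $k_0$ is admissible. This contradicts $k_0\leq d/2<7d/8$.
\end{proof}

\appendix

\section{On sofic groups}\label{SecSofic}

We state here the permanence properties used in Sections \ref{SecK} and \ref{SecMain}.

\begin{proposition}[{\cite{ES2}}]\label{Perm}
\mbox{}
\begin{enumerate}
\item Residually finite groups and amenable groups are sofic.
\item A group is sofic if each of its finite subsets lies in a sofic subgroup.
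\item The direct product of two sofic groups is sofic.
\item A group having a sofic normal subgroup with amenable quotient is sofic.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite{ES3,Pa}}]\label{Amal}
The free product of two sofic groups amalgamated over a common amenable subgroup is sofic.
\end{proposition}

\begin{thebibliography}{BHV}

\bibitem[AY]{AY}
H. Araki and S. Yamagami, {\em An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. {\bf 81} (1981), 89--96.

\bibitem[BL]{BL}
O. Becker and A. Lubotzky, {\em Group stability and Property (T)}, J. Funct. Anal. {\bf 278} (2020), 108298.

\bibitem[BHV]{BHV}
B. Bekka, P. de la Harpe and A. Valette, {\em Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[Bl1]{Bl1}
B. Blackadar, {\em Shape theory for $C^*$-algebras}, Math. Scand. {\bf 56} (1985), 249--275.

\bibitem[Bl2]{Bl2}
B. Blackadar, {\em Operator Algebras}, Encyclopaedia of Mathematical Sciences 122, Springer, 2006.

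\bibitem[Br]{Br}
M. R. Bridson, {\em Controlled embeddings into groups that have no non-trivial finite quotients}, Geom. Topol. Monogr. {\bf 1} (1998), 99--116.

\bibitem[ESS]{ESS}
S. Eilers, T. Shulman and A. P. W. S{\o}rensen, {\em $C^*$-stability of discrete groups}, Adv. Math. {\bf 373} (2020), 107324. Numbering refers to arXiv:1808.06793.

\bibitem[ES1]{ES1}
G. Elek and E. Szab\'o, {\em Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. {\bf 332} (2005), 421--441.

\bibitem[ES2]{ES2}
G. Elek and E. Szab\'o, {\em On sofic groups}, J. Group Theory {\bf 9} (2006), 161--171.

\bibitem[ES3]{ES3}
G. Elek and E. Szab\'o, {\em Sofic representations of amenable groups}, Proc. Amer. Math. Soc. {\bf 139} (2011), 4285--4291.

\bibitem[FSS]{FSS}
F. Fournier-Facio, R. Sauer and E. Schesler, {\em Higher Brin--Thompson groups are Kazhdan}, preprint, 2026, arXiv:2610.09524.

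\bibitem[HS]{HS}
D. Hadwin and T. Shulman, {\em Tracial stability for $C^*$-algebras}, Integral Equations Operator Theory {\bf 90} (2018); arXiv:1607.04470.

\bibitem[Pa]{Pa}
L. P\u{a}unescu, {\em On sofic actions and equivalence relations}, J. Funct. Anal. {\bf 261} (2011), 2461--2485.

\bibitem[Se]{Se}
J.-P. Serre, {\em Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
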